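\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ta}{\mathsf a}
\newcommand{\tb}{\mathsf b}
\newcommand{\tc}{\mathsf c}
\newcommand{\tv}{\mathsf t}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
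\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}

\title[Fano varieties of cubic fourfolds in characteristic three]{Classification of polarized automorphisms of Fano varieties of cubic fourfolds in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the polarized symplectic automorphisms of Fano varieties of lines of smooth cubic fourfolds in characteristic $3$, and describe the fixed loci of the wild ones. We also determine all groups of polarized automorphisms. There are three maximal symplectic groups, and eight maximal groups when the symplectic condition is dropped.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper classifies the polarized automorphisms of the Fano variety of lines $F(X)$ of a smooth cubic fourfold $X$, and the groups they form, over an algebraically closed field $k$ of characteristic $3$.

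Over $\C$, the variety $F(X)$ is holomorphic symplectic \cite{BD}, and L.~Fu \cite{Fu} listed its polarized symplectic automorphisms of primary (that is, prime power) order. Laza and Zheng \cite{LZ} then found the symplectic automorphism groups. Yang, Yu and Zhu \cite{YYZ} found the fifteen maximal groups acting on smooth complex cubic fourfolds, and J.~Fu, Wang and Zheng \cite{FWZ} have listed all the families with their full groups. In positive characteristic, the closest work is the classification for cubic surfaces by Dolgachev and Duncan \cite{DD}.

Characteristic $3$ is special for cubics. Euler's identity degenerates, and automorphisms of order $3$ are not diagonalizable. Even the theorem of Charles \cite[Proposition 4]{Ch}, which recovers $X$ from the polarized variety $F(X)$ and is the starting point of \cite{Fu}, excludes this characteristic.

The results are the two theorems below. Some remarks will help in reading them.
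\begin{itemize}
\item \emph{Polarized} refers to the Pl\"ucker polarization, and \emph{symplectic} to the $2$-form recalled in \S\ref{s:symp}.
\item A family consists of all smooth cubic forms $T$ with $T\circ f=T$. The fourth column of the table gives the dimension of the space of invariant forms. The last column describes the fixed set in $F(X)$ for a general member of each wild family.
\item $J_r$ is the unipotent Jordan block of size $r$, and $\zeta$ is a primitive $n$-th root of unity. The diagonal families keep their names from \cite{Fu}. The orders $9$ and $11$ found there no longer occur.
\item Families IV-$\tv$ and IV-$\tc$ do not lift to symplectic automorphisms in characteristic $0$. The group $\Z/3\rtimes\Z/32$ acts on no smooth complex cubic fourfold. See Remark \ref{r:final}.
\item $D_n$, $SD_n$ and $Q_n$ are the dihedral, semidihedral and quaternion groups of order $n$. The symbol $\circ$ denotes a central product, and $\Z/3\rtimes\Z/32$ is non-abelian.
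\end{itemize}

\begin{thm}[Classification of automorphisms]\label{t:elements}
Let $X=(T=0)$ be a smooth cubic fourfold over $k$. Every polarized automorphism of $F(X)$ is induced by a unique $f\in\GL_6(k)$ with $T\circ f=T$, and it is symplectic if and only if $\det f=1$. Up to conjugation, the symplectic ones of primary order $n>1$ are the following, and all of them occur.
\begin{center}\rm
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Family & $n$ & $f$ & forms & moduli & fixed locus\\ \hline
II & 7 & $\diag(\zeta,\zeta^2,\zeta^3,\zeta^4,\zeta^5,\zeta^6)$ & 8 & 2 &\\
III & 5 & $\diag(1,1,\zeta,\zeta^2,\zeta^3,\zeta^4)$ & 12 & 4 &\\ \hline
IV-$\tv$ & 3 & $J_2\oplus J_1^{\oplus4}$ & 36 & 10 & a surface\\
IV-$\ta$ & 3 & $J_3\oplus J_1^{\oplus3}$ & 26 & 8 & 3 points\\
IV-$\tb$ & 3 & $J_3\oplus J_3$ & 20 & 8 & 3 points\\
IV-$\tc$ & 3 & $J_3\oplus J_2\oplus J_1$ & 21 & 7 & a plane cubic\\ \hline
V-(1) & 2 & $\diag(1,1,1,1,-1,-1)$ & 32 & 12 &\\
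V-(2) & 4 & $\diag(1,1,-1,-1,\zeta,-\zeta)$ & 16 & 6 &\\
V-(3) & 8 & $\diag(1,-1,\zeta^2,\zeta^{-2},\zeta,\zeta^3)$ & 8 & 2 &\\ \hline
\end{tabular}
\end{center}
\end{thm}

\begin{thm}[Classification of groups]\label{t:groups}
Let $\Gamma$ be a group.
\begin{enumerate}
\item[(i)] $\Gamma$ acts faithfully by polarized symplectic automorphisms on $F(X)$, for some smooth cubic fourfold $X$ over $k$, if and only if it embeds in one of
\[ \fA_7,\qquad \Z/3\times\fA_5,\qquad SD_{16}. \]
In particular, the orders of such automorphisms are exactly $1,2,\dots,8$ and $15$.
\item[(ii)] $\Gamma$ acts faithfully by polarized automorphisms on some $F(X)$, or equivalently on some $X$, if and only if it embeds in one of
\begin{gather*}
\fS_7,\qquad \Z/3\times\fS_5,\qquad \PGL_2(7),\qquad \Z/3\rtimes\Z/32,\\
\fS_3\times\Z/8,\qquad \Z/4\wr\Z/2,\qquad \Z/4\circ D_{16},\qquad \Z/12\times\Z/2 .
\end{gather*}
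\item[(iii)] We have $|\Aut(X)|\le5040$. Equality holds only for the cubic $\sum_i t_i=\sum_{i<j<l}t_it_jt_l=0$ in $\P^6$.
\end{enumerate}
\end{thm}

Part (iii) answers \cite[Question 1.3]{YYZ2} for cubic fourfolds in characteristic $3$. For comparison, the maximum over $\C$ is $174960$ \cite{LZ}. We do not determine which subgroups of the listed groups are full automorphism groups.

In \S\ref{s:fano} we introduce the critical points of $T$ and prove that polarized automorphisms come from $X$. In \S\ref{s:symp} we express the symplectic condition as a determinant. Single automorphisms and their normalizers are studied in \S\ref{s:elements}, the maximal groups are constructed in \S\ref{s:examples}, and \S\ref{s:groups} shows that there are no others. The fixed loci are computed in \S\ref{s:fixed}.

The main tool is a scheme of $21$ critical points, disjoint from $X$, on which every automorphism acts. The analogous scheme for surfaces appears in \cite{DD}. The arguments by averaging characters go back to Mukai \cite{Mu}. For subgroups of order prime to $3$ we use the complex classifications of \cite{Fu} and \cite{YYZ}. The latter is computer-assisted, but no further machine computation is needed.

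\section{Fano varieties of lines in characteristic three}\label{s:fano}

Let $C$ be a cubic form on a vector space $U$ of dimension $n\geq1$. Write $dC_v$ for its differential at $v$, and $\partial_vC$ for its derivative along $v$, the \emph{polar quadric} of $v$. Let $B$ be the symmetric trilinear form with $B(v,v,w)=2\,dC_v(w)$. We write $C\equiv C'$ when $dC=dC'$, that is, when $C-C'$ is the cube of a linear form. A point $[v]$ is \emph{critical} if $dC_v=0$.

\begin{lemma}\label{l:crit}
\begin{enumerate}
\item[(i)] Critical points exist. If they are finite in number, they form a scheme of length $(2^n-(-1)^n)/3$. If moreover $n\ge2$, then $\partial_vC\ne0$ for all $v\neq0$.
\item[(ii)] $C$ is smooth if and only if it vanishes at no critical point. In that case the critical points are finite in number, and each has a unique representative $z$ with $C(z)=1$.
\end{enumerate}
\end{lemma}
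\begin{proof}
Euler's identity reads $dC_v(v)=0$, so $dC$ is a section of $\Omega_{\P(U)}(3)$. The stated length is the top Chern number of this bundle, which is positive. If $\partial_vC=0$, then $C\equiv C'$ for a form $C'$ on $U/kv$, and a critical point of $C'$ gives a line of critical points of $C$. For (ii), note that any curve meets $(C=0)$ and that cube roots in $k$ are unique.
\end{proof}

We need normal forms in three and four variables. The orbits of quaternary cubics modulo cubes were classified by Cohen and Wales \cite{CW}; we give a direct proof of the part we use.

\begin{lemma}\label{l:forms}
Suppose that $C$ has finitely many critical points, and let $h\in\GL(U)$ satisfy $C\circ h\equiv C$.

If $n=3$, then in suitable coordinates $C\equiv u_1u_2u_3$ or $C\equiv u_1u_2^2+u_2u_3^2$. In the second case $h$ is triangular, with diagonal $(\lambda^4,\lambda^{-2},\lambda)$.

If $n=4$, one of the following holds.
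\begin{enumerate}
\item There are five critical points. They are represented by vectors $z_1,\dots,z_5$ that span $U$, have sum zero, and are permuted by every such $h$.
\item $C\equiv y_0y_1y_2+(y_1+y_2)y_3^2$, and $h$ is $\diag(\lambda^4,\lambda^{-2},\lambda^{-2},\lambda)$, possibly followed by $y_1\leftrightarrow y_2$.
\item $C\equiv y_0y_1y_2+y_1y_3^2+y_3y_2^2$, and $h$ is triangular, with diagonal $(\lambda^{-5},\lambda^4,\lambda,\lambda^{-2})$.
\item $C\equiv y_0y_1^2+y_1y_2^2+y_2y_3^2$, and $h$ is triangular, with diagonal $(\lambda^{-8},\lambda^4,\lambda^{-2},\lambda)$.
\end{enumerate}
In cases $(2)$, $(3)$, $(4)$ the critical points are the first three, two and one coordinate points respectively. Here ``triangular'' refers to a flag that does not depend on $h$.
\end{lemma}
\begin{proof}
Take a critical point as the first coordinate point. Then $C\equiv y_0Q+C'$, where $Q\neq0$ and $C'$ do not involve $y_0$. Multiples of $Q$ in $C'$ can be absorbed into $y_0$. This gives $C\equiv y_0y_1^2$ for $n=2$, and the two stated forms for $n=3$.

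Let $n=4$. If $Q=y_1^2$, then $C\equiv y_0y_1^2+y_1q(y_2,y_3)+c(y_2,y_3)$, and finiteness means that $q$ vanishes at no critical point of $c$. So we may take $c\equiv y_2y_3^2$. Translating $y_2,y_3$ by multiples of $y_1$ and rescaling makes $q=y_2^2$, which is (4).

If $Q=y_1y_2$, then
\[C\equiv y_0y_1y_2+y_3^2(\alpha y_1+\beta y_2)+y_3(\gamma y_1^2+\delta y_2^2).\]
By finiteness we may assume $\alpha\neq0$, and a translation of $y_3$ removes $\gamma$. If $\beta\ne0$ we can also remove $\delta$, and we get (2). If $\beta=0$, finiteness forces $\delta\ne0$, and we get (3).

The map $h$ permutes the critical points and, up to scalars, their polar quadrics. So in (2) it preserves the line $\gen{y_3}$ and the pair of lines $\gen{y_1},\gen{y_2}$, and it sends $y_0$ into $\gen{y_0,y_3}$. In (3) it preserves $\gen{y_1}$, $\gen{y_2}$ and $\gen{y_2,y_3}$. In (4) it preserves $\gen{y_1}$, $\gen{y_1,y_2,y_3}$, and the critical point of the induced binary cubic $y_2y_3^2$. In the second ternary case it preserves $\gen{u_2}$ and $\gen{u_2,u_3}$. Comparing coefficients in $C\circ h\equiv C$ gives the stated shapes.

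Finally, suppose that $Q$ has rank $3$ at every critical point. Then the critical scheme consists of five reduced points $[z_i]$. No three are collinear, since the partial derivatives would vanish on the line. For distinct indices, $b_{ijl}=B(z_i,z_j,z_l)$ is non-zero. Otherwise $C$ would be a cube on the plane they span, and this plane would contain a conic of critical points. So $C\equiv u_1u_2u_3$ on such a plane, which therefore contains no fourth critical point. Hence we can scale the $z_i$ so that $\sum z_i=0$. The relations $B(z_5,z_5,z_l)=0$ give $b_{123}=b_{124}=b_{134}=b_{234}$, and by symmetry all the $b_{ijl}$ are equal. Now $hz_i=\lambda z_{\pi(i)}$ for a permutation $\pi$ and a single scalar $\lambda$. Thus $\lambda^3=1$, and $\lambda=1$.
\end{proof}

From now on $\dim V=6$, and $X=(T=0)\subset\P(V)$ is smooth. Automorphisms of $X$ are linear and form a finite group \cite{MM}. By uniqueness of cube roots,
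\[ G:=\Aut(X)=\{f\in\GL(V)\mid T\circ f=T\}. \]
The group $G$ acts on the critical scheme of $T$, which has length $21$.

Let $S$ be the tautological subbundle on $\Gr=\Gr(2,V)$. The Fano variety $F=F(X)$ is the zero scheme of the section $T$ of $E=\Sym^3S^\vee$. It is a smooth fourfold \cite{AK}.

\begin{prop}\label{p:induced}
The natural map from $G$ to the group of polarized automorphisms of $F$ is an isomorphism.
\end{prop}

In other characteristics one uses that $\Gr$ is the intersection of the quadrics containing $F$ \cite{Ch}. This is false here, so we recognize the Pl\"ucker quadrics by their syzygies.

\begin{proof}
Each point of $X$ lies on infinitely many lines of $X$, so the map is injective.

\emph{Step 1: the quadrics containing $F$.} There are exact sequences
\[0\to\Fr^*S^\vee\to E\to S^\vee(1)\to0,\qquad 0\to S^\vee\otimes\Fr^*S^\vee\to\Sym^4S^\vee\to\cO(2)\to0 .\]
In the first, the subbundle consists of the cubes. The image of $T$ is the section $\tau$ of $S^\vee(1)$ whose value on $(u\wedge v)\otimes u$ is $dT_u(v)$.

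For $a\ge0$, the cohomology of $\Sym^aS^\vee(b)$ is that of a line bundle on the variety of flags (point, line). This line bundle has degree $b$ on the fibres $\P^4$ over $\P(V)$. So the cohomology vanishes in degrees $\le3$ if $b<0$, and in all degrees if $-4\le b\le-1$. By Serre duality $\cO(-5)$ is acyclic too.

Consider the Koszul resolution of the ideal sheaf $I_F$. The bundle $E^\vee$ is an extension of $\Fr^*S^\vee(-3)$ by $S^\vee(-2)$. Hence $\wedge^2E^\vee$ has graded pieces $\cO(-3)$, $(S^\vee\otimes\Fr^*S^\vee)(-5)$ and $\cO(-3)$. Also $\wedge^3E^\vee=E(-6)$ and $\wedge^4E^\vee=\cO(-6)$. For $m=1,2$ it follows that $\wedge^2E^\vee(m)$ and $\wedge^4E^\vee(m)$ are acyclic, and that $\wedge^3E^\vee(m)$ has no cohomology in degrees $\le3$. Moreover $E^\vee(1)$ is acyclic, and $H^0(E^\vee(2))=H^0(S^\vee)=V^\vee$. Therefore
\[H^0(F,\cO(1))=\wedge^2V^\vee,\qquad H^0(\Gr,I_F(2))=\{\xi\wedge\tau\mid\xi\in V^\vee\}.\]

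The section $\tau$ does not vanish on a divisor. Otherwise, as $H^0(S^\vee(-1))=0$, we would have $\tau=\ell\,\xi$ with $\ell\in H^0(\cO(1))$ and $\xi\in V^\vee$. Every point of the hyperplane $\xi=0$ would then be critical.

\emph{Step 2: syzygies.} By Step 1, a polarized automorphism $\psi$ of $F$ extends to $\P(\wedge^2V)$. The Pl\"ucker quadrics are spanned by the $4\times4$ Pfaffians of the principal $5\times5$ blocks of the generic skew matrix. Transform one such block by $\psi$. We get a skew matrix $(\ell_{ij})$ with ten independent entries, whose signed Pfaffians $q_1,\dots,q_5$ vanish on $F$ and satisfy $\sum_j\ell_{ij}q_j=0$.

Write $q_j|_{\Gr}=\xi_j\wedge\tau$. After a change of basis, $\xi_1,\dots,\xi_r$ are independent and the other $\xi_j$ are zero. Suppose that $r>0$. Take $i=1$ if $r=3$, and $i=5$ otherwise. Then the tensor $\sum_j\xi_j\otimes\ell_{ij}$ has rank $1$, $2$ or $4$.

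The section $\sum_j\ell_{ij}\xi_j$ of $S^\vee(1)$ has zero wedge product with $\tau$. Since $\tau$ vanishes on no divisor, it equals $\kappa\tau$ for a constant $\kappa$. That is,
\[\sum_j\xi_j(u)\,\ell_{ij}(u\wedge v)=\kappa\, dT_u(v)\qquad(u,v\in V).\]
At most four of the $\xi_j$ occur here. If $\kappa\ne0$, their common kernel contains a line of critical points, which is impossible. If $\kappa=0$, the tensor is an alternating $3$-form, and such a form never has rank $1$, $2$ or $4$. Hence $r=0$, and $\psi$ preserves $\Gr$.

By Chow's theorem \cite{Chow}, $\psi$ comes from an element of $\PGL(V)$. This element preserves $X$, which is the union of its lines.
\end{proof}

\section{The symplectic condition}\label{s:symp}

We use the description of the $2$-form by normal bundles (cf.~\cite{dJS,KM}). Let $L\subset X$ be a line with normal bundle $\cN$. Let $\nu\in H^1(L,\cN(-3))$ be the class of the extension
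\[0\to\cN\to\cN_{L/\P^5}\xrightarrow{dT}\cO_L(3)\to0 .\]
The form $T$ and a volume form on $V$ identify $(\det\cN)(-3)$ with the canonical bundle $K_L$. For $u,v\in H^0(\cN)=T_{[L]}F$, put
\[\sigma(u,v)=u\wedge v\wedge\nu\in H^1(L,K_L)=k .\]
This construction works in families and defines a $2$-form $\sigma$ on $F$.

\begin{lemma}[Symplectic condition]\label{l:symp}
The form $\sigma$ is nowhere degenerate. An element $f\in G$ preserves it if and only if $\det f=1$.
\end{lemma}
\begin{proof}
Since $\cN_{L/\P^5}(-2)$ is acyclic, multiplication by $\nu$ is an isomorphism $H^0(\cO_L(1))\to H^1(\cN(-2))$. The bundle $\cN$ is $\cO(1)\oplus\cO^{2}$ or $\cO(1)\oplus\cO(1)\oplus\cO(-1)$. In both cases the sections of the first summand form an isotropic plane. By this isomorphism and Serre duality, $\sigma$ pairs that plane perfectly with the sections of the remaining summands.

Finally, $\sigma$ depends only on $T$ and on the volume form, and is linear in the latter. Hence $f^*\sigma=(\det f)\sigma$.
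\end{proof}

We write $G_s=G\cap\SL(V)$.

\section{Classification of automorphisms}\label{s:elements}

\subsection*{Order prime to three}
Let $f$ be a semisimple automorphism of a smooth cubic form, and let $m(\lambda)$ be the multiplicity of the eigenvalue $\lambda$. Then
\begin{equation}\label{e:mult}
m(\lambda)\le m(\lambda^{-2})\qquad(\lambda\ne1).
\end{equation}
Indeed, the form vanishes on the $\lambda$-eigenspace, and its differential is given there by $m(\lambda^{-2})$ quadrics, which can have no common zero. This is a version of the basic observation of \cite{Fu}. In particular, an involution in $G$ has $m(-1)\le3$.

Let $H\subset G$ have order prime to $3$. The restriction of $T$ to $V^H$ is smooth, because $dT_v$ is $H$-invariant for $v\in V^H$. The representation $V$ lifts to the Witt ring of $k$, and by averaging $T$ lifts to an invariant form. So $H$ acts faithfully on a smooth complex cubic fourfold, with the lifted eigenvalues. This lets us use two known results.
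\begin{itemize}
\item[(F)] Over $\C$, a non-trivial symplectic automorphism of $2$-power order, normalized to fix the equation, is one of V-(1), V-(2), V-(3) in Theorem \ref{t:elements} \cite[Theorem 0.1 of the arXiv version]{Fu}.
\item[(Y)] A group acting faithfully on a smooth complex cubic fourfold embeds in one of the fifteen groups of \cite[Theorem 1.2]{YYZ}. Their orders divide $2^5\cdot3^7\cdot5\cdot7\cdot11$. Exactly three have a Sylow $2$-subgroup of order $32$, and one of these three is $\Z/32$ itself. The Sylow $2$-subgroups of the other twelve embed in $D_8\times\Z/2$, $\Z/8\times\Z/2$, $\Z/16$, $D_{16}$ or $SD_{16}$.
\end{itemize}

\begin{lemma}\label{l:tame}
\begin{enumerate}
\item[(i)] $G$ has no element of order $11$.
\item[(ii)] If $f\in G$ has order $7$, it is in Family {\rm II}, and $T$ can be written as
\[T_{\alpha,\beta}=\sum_{i\in\Z/6}x_i^2x_{i+1}+\alpha x_0x_2x_4+\beta x_1x_3x_5 .\]
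The normalizer $N_G(\gen f)$ lies in the Frobenius group $\Z/7\rtimes\Z/6\subset\fS_7$ generated by $f$ and the cyclic shift, and $\det$ is the sign character. The unordered pair $\{\alpha,\beta\}$ depends only on $X$.
\item[(iii)] If $f\in G$ has order $5$, it is in Family {\rm III}. If $G$ contains no transvection, then $N_G(\gen f)$ lies in $(\Z/5\rtimes\Z/4)\times\Z/2\subset\fS_5\times\fS_2$, and $\det$ is the sign character. The factor $\Z/2$ is generated by a reflection of $V^f$, and the first factor acts trivially on $V^f$.
\item[(iv)] Every $2$-subgroup of $G_s$ embeds in $SD_{16}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:mult}, the eigenvalues $\neq1$ of an element of order $5$, $7$ or $11$ form one orbit of $\lambda\mapsto\lambda^{-2}$, of length $4$, $6$ or $5$ respectively. For order $11$, the invariant coordinate $x$ can occur in $T$ only through $x^3$. This contradicts Lemma \ref{l:crit}(i).

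For orders $5$ and $7$, smoothness forces every monomial $x_i^2x_{i+1}$ along the orbit to occur, and we scale their coefficients to $1$. A linear map that normalizes $\gen f$ and preserves $\sum x_i^2x_{i+1}$ acts on these coordinates as a cyclic shift times $\diag(\lambda,\lambda^{-2},\dots)$. Here $\lambda^{15}=1$ or $\lambda^{63}=1$, so in characteristic $3$ the diagonal factor is a power of $f$. This proves (ii); for its last assertion use the conjugacy of Sylow $7$-subgroups.

For order $5$, the normalizer also acts on the smooth binary cubic $T|_{V^f}$, whose automorphism group is $\fS_3$. An element of order $3$ of $(\Z/5\rtimes\Z/4)\times\fS_3$ is a transvection of $V$. This gives (iii).

Let $H\subset G_s$ be a $2$-group with $n_2$ involutions. By (F), its elements have order at most $8$, and the lifted traces are $6$, $2$, $0$, $\pm\sqrt{-2}$ in orders $1,2,4,8$. So $|H|$ divides $6+2n_2$. This rules out subgroups $(\Z/2)^3$, $\Z/4\times\Z/2$, $D_{16}$ and $Q_{16}$. In particular, any four-group in $H$ is self-centralizing. It follows that $H$ is cyclic, quaternion, dihedral or semidihedral \cite[III.8.2, III.11.9, III.14.23]{Hu}. As its exponent divides $8$, it embeds in $SD_{16}$.
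\end{proof}

\subsection*{Order a power of three}
Let $f\in G$ have order $3$. Put $\Delta=f-1$, so that $\Delta^2=1+f+f^2$. For $v\in V^f$ the linear form $dT_v$ is invariant, so it kills $\Delta V$. We also have
\begin{equation}\label{e:norm}
T(\Delta^2u)=dT_{\Delta^2u}(u)\qquad(u\in V).
\end{equation}
Indeed, on expanding and using invariance, both sides reduce to $B(u,fu,f^2u)$ in characteristic $3$. For $g\in N_G(\gen f)$, define $\eps(g)=\pm1$ by $gfg^{-1}=f^{\eps(g)}$.

\begin{lemma}\label{l:jordan}
If an automorphism $f\neq1$ of a smooth cubic form satisfies $(f-1)^2=0$, it is a transvection.
\end{lemma}
\begin{proof}
The expression $B(\Delta u,v+j\Delta v,w+j\Delta w)$ does not depend on $j\in\mathbf F_3$, so its linear term in $j$ vanishes. Thus $B(\Delta u,\Delta v,w)$ is skew in $v,w$. It is also symmetric in $u,v$, hence zero. So every point of the image of $\Delta$ is critical, and $\Delta$ has rank $1$.
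\end{proof}

Thus every $f\in G$ of order $3$ has one of the Jordan forms in Theorem \ref{t:elements}. We call them \emph{types} $\tv,\ta,\tb,\tc$ and treat them in turn.

\begin{lemma}[Type $\tv$]\label{l:t}
If $G$ contains a transvection $t$, there are coordinates $x_0,x_1,y_0,\dots,y_3$ in which $t$ is $x_0\mapsto x_0+x_1$ and
\begin{equation}\label{e:t}
T=x_0^3-x_0x_1^2+x_1^2\,l(x_1,y)+x_1\,q(y)+c(y).
\end{equation}
Such a form is smooth if and only if $q$ vanishes at no critical point of $c$. In that case $c$ has finitely many critical points, $z=(1,0,\dots,0)$ gives the only critical point of $T$, and $t^{\pm1}$ are the only transvections in $G$.
\end{lemma}
\begin{proof}
The ring of invariants of $t$ is $k[x_0^3-x_0x_1^2,x_1,y]$, and $X$ is not a cone. This gives \eqref{e:t}. The critical points of $T$ are defined by $x_1=q(y)=0$ and $dc_y=0$, and a solution with $y\ne0$ produces a line of them.

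The same analysis applies to any transvection in $G$. So its centre is $z$, and its axis is determined by $\partial_zT=-x_1^2$. Finally, $x_0\mapsto x_0+sx_1$ preserves $T$ only if $s^3=s$.
\end{proof}

\begin{expl}\label{x:S5}
On the hyperplane $\sum_{i=1}^5y_i=0$, take $c=\sum_{i<j<l}y_iy_jy_l$ and $q=\sum y_i^2$. A point is critical for $c$ exactly when all the $y_i^2$ are equal, and then $q\ne0$. So $x_0^3-x_0x_1^2+x_1q+c$ is smooth. It is invariant under $\Z/3\times\fS_5$, and $\Z/3\times\fA_5$ acts symplectically.
\end{expl}

Let $\chi$ be the character of $G$ on the $22$-dimensional primitive cohomology $H^4_{\rm prim}(X,\Q_2)$.

\begin{lemma}\label{l:trace}
We have $\chi=-11,\ 4,\ -2$ on types $\tv,\ta,\tc$ respectively. If $g$ commutes with a transvection $t$, then $\chi(g)+\chi(gt)+\chi(gt^2)=0$. The group $G$ has no element of order $9$.
\end{lemma}
\begin{proof}
The smooth forms fixed by a given matrix form a connected family, so $\chi$ depends only on the type. By \eqref{e:t} we have $X/\gen t=\P^4$. So $t$ has no invariants in primitive cohomology, which gives the relation and the value $-11$.

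An element of type $\ta$ is conjugate to the permutation matrix of a $3$-cycle, and it lifts to characteristic $0$ together with $T$. There its fixed locus is a smooth cubic surface, and the Lefschetz formula gives $\chi=9-5=4$. In Example \ref{x:S5}, a $3$-cycle $g$ has type $\ta$, while $gt$ and $gt^2$ have type $\tc$. Hence $\chi=-2$ on type $\tc$.

If $f$ had order $9$, then $(f^3-1)^2=(f-1)^6=0$, so $f^3$ would be a transvection. All $22$ eigenvalues of $f$ would then be primitive ninth roots of unity. But the ninth cyclotomic polynomial is irreducible of degree $6$ over $\Q_2$, and $6\nmid22$.
\end{proof}

\begin{lemma}[Type $\ta$]\label{l:a}
Let $f\in G$ have type $\ta$. There are coordinates $x_1,x_2,x_3,u_1,u_2,u_3$ in which $f$ permutes the $x_i$ cyclically, fixes the $u_j$, and
\begin{equation}\label{e:a}
T=x_1x_2x_3+C(e,u),\qquad e=x_1+x_2+x_3 .
\end{equation}
The set $\{x_1,x_2,x_3\}$ is determined by $\gen f$, and $T$ does not vanish on the line $\Delta^2V$. We have $N_G(\gen f)=\fS_3\times H$, where $H$ is the group of automorphisms of the quaternary form $C$ that fix $e$. Moreover:
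\begin{enumerate}
\item[(i)] If $h\in H$ has order $3$ and is not a transvection, then in suitable coordinates
\[T=x_1x_2x_3+y_1y_2y_3+C'\bigl(\textstyle\sum x_i,\sum y_i\bigr),\]
and $h$ permutes the $y_i$ cyclically. So $\gen{f,h}$ has two subgroups of type $\ta$ and two of type $\tb$.
\item[(ii)] If $G$ contains no transvection, then either $H\subset\fS_4$ with $\det$ the sign character, or $H\subset\Z/8$ with $\det$ injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The following reduction to \eqref{e:a} works for any number of variables $u_j$. Choose coordinates in which $f$ is a $3$-cycle. Every invariant cubic has the form
\[\alpha x_1x_2x_3+\beta(x_1-x_2)(x_2-x_3)(x_3-x_1)+e_2\,l(e,u)+C(e,u),\]
where $e_2=x_1x_2+x_2x_3+x_3x_1$. If $\alpha=0$, the point $p=(1,1,1,0,\dots)$ is singular. So we may scale to get $\alpha=1$.

On $\Delta V=\{(a-b,a,a+b,0,\dots)\}$ the form equals $a^3-ab^2-\beta b^3$. The substitution $1+s\Delta$ commutes with $f$ and changes $\beta$ by $\pm(s^3-s)$, so we can arrange $\beta=0$. The substitution $x_i\mapsto x_i-l(e,u)$ fixes $e$ and removes the term $e_2l$. This gives \eqref{e:a}.

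The line $\P(\Delta V)$ meets $X$ in three points, and the tangent hyperplanes at these points are $x_i=0$. The $x_i$ are normalized by $x_i(p)=1$, where $p$ is the vector of $\Delta^2V$ with $T(p)=1$. So $N_G(\gen f)$ permutes the $x_i$. It also preserves the annihilator $\gen{e,u}$ of $\Delta V$. The description of the normalizer follows.

The form $C$ is smooth, since a singular point $(e,u)$ of $C$ gives the singular point $(e,0,0,u)$ of $T$. Write $C=C_0(u)+e\,q(u)+\cdots$. If $u$ is critical for $C_0$ and $x^2=-q(u)$, then $(x,x,x,u)$ is critical for $T$. So $C_0$ has finitely many critical points.

(i) The rank of $h-1$ is the same on $V$ and on $V/\Delta V$. By Lemma \ref{l:jordan}, $h$ acts on the latter as $J_3\oplus J_1$. The reduction above gives $C=y_1y_2y_3+C'(\sum y_i,w)$. The invariant form $e$ is a combination of $\sum y_i$ and $w$. If it were a multiple of $\sum y_i$, then $\partial C_0/\partial w=0$, contrary to Lemma \ref{l:crit}(i). So we may take $w=e$. Note that $C_0\equiv y_1y_2y_3$ in this case.

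(ii) The group $H$ acts faithfully on the $3$-dimensional space $e=0$. Indeed, a substitution $u\mapsto u+ev$ changes $q$ by $\partial_vC_0$, which is non-zero for $v\ne0$. On the critical vectors of $C_0$, the functions $C_0$ and $q$ are $H$-invariant, and they do not vanish simultaneously because $C$ is smooth. So the stabilizer of a critical point of $C_0$ acts on the corresponding vector by $\pm1$.

Now apply Lemma \ref{l:forms}. If $C_0\equiv u_1u_2u_3$, then after rescaling the basis $H$ consists of signed permutations preserving this monomial. These form the reflection group $\fS_4$. If $C_0\equiv u_1u_2^2+u_2u_3^2$, then $H$ has no element of order $3$, by the proof of (i). So $\lambda$ embeds $H$ in $k^*$, with $\lambda^4=\pm1$ and $\det=\lambda^3$.
\end{proof}

\begin{lemma}[Type $\tb$]\label{l:b}
If $f\in G$ has type $\tb$, it fixes no critical point. The map $(\eps,\det)$ sends $N_G(\gen f)$ to $\{\pm1\}^2$, and its kernel is a $3$-group.
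\end{lemma}
\begin{proof}
Put $A=V^f=\Delta^2V$. Since $\Delta V=\ker\Delta^2$, each $v\in A$ defines a linear form $\varphi_v$ on $A$ by $\varphi_v(\Delta^2u)=dT_v(u)$. By \eqref{e:norm}, $\varphi_v(v)=T(v)$. A critical point in $\P(A)$ would therefore lie on $X$. So there is none, and $\varphi_v\neq0$ for $v\ne0$.

As $A\subset\Delta V$, the differential of $T|_A$ vanishes. So $T|_A=x^3$ for a linear form $x$. Let $\omega$ be a volume form on $A$. Since $\varphi_v-x(v)^2x$ kills $v$, we have
\begin{equation}\label{e:phi}
\varphi_v=x(v)^2x+m(v)\,\omega(v,\cdot)
\end{equation}
for a linear form $m$. As $\varphi$ has no zero, $x$ and $m$ are independent.

An element $g$ of the normalizer commutes with $\Delta^2$, so it preserves $\varphi$ and $x$. Put $\delta=\det(g|_A)$. Then $m\circ g=\delta^{-1}m$, whence $\delta=\delta^{-1}$. The eigenvalues of $g$ on $A$, $\Delta V/A$ and $V/\Delta V$ are $(1,\delta)$, $(\eps,\eps\delta)$ and $(1,\delta)$. Thus $\det g=\delta$, and $g$ is unipotent if $\eps=\delta=1$.
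\end{proof}

For $f$ of type $\tc$, choose a basis on which $\Delta$ acts by
\[v_3\mapsto v_2\mapsto v_1\mapsto0,\qquad w_2\mapsto w_1\mapsto0,\qquad s\mapsto0 .\]
Elements of the normalizer preserve the kernels and images of $\Delta$ and $\Delta^2$. So they are triangular for the ordering $v_1,w_1,s,v_2,w_2,v_3$.

\begin{lemma}[Type $\tc$]\label{l:c}
If $f\in G$ has type $\tc$, it fixes one or two critical points, and $T(v_1)\neq0$. An element $g\in N_G(\gen f)$ has diagonal entries $1,\eps,1$ on $v_1,v_2,v_3$, entries $\beta,\beta\eps$ on $w_1,w_2$, and entry $\gamma$ on $s$, where
\[\beta^2=1,\qquad\gamma^2\beta\eps=1 .\]
Hence $\det g=\gamma$, the map $(\eps,\det)$ takes values in $\Z/2\times\Z/4$, and its kernel is a $3$-group.
\end{lemma}
\begin{proof}
Put $\Lambda=\gen{v_1,w_1}$, so that $V^f=\Lambda\oplus ks$. We have $B(V^f,V^f,\Delta V)=0$ and $B(s,s,s)=0$, so $B$ vanishes on $V^f$. For $v\in V^f$, the symmetric bilinear form $b=B(v,\cdot,\cdot)$ is invariant. Therefore $b(v_1,w_2)=b(v_3,\Delta^2w_2)=0$. The equality $b(fw_2,fw_2)=b(w_2,w_2)$ gives $b(w_1,w_2)=0$. In terms of the dual basis, it follows that
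\[dT_v=Q(v)\,v_3^*+\kappa\,s^*(v)^2\,w_2^*\qquad(v\in V^f),\]
with $Q$ a quadratic form and $\kappa$ a constant.

Since there are finitely many critical points, $\kappa\ne0$ and $Q|_\Lambda\neq0$. The fixed critical points are the zeros of $Q|_\Lambda$. By \eqref{e:norm}, $Q(v_1)=T(v_1)$, and this is non-zero because $[v_1]$ is not singular. So $gv_1=v_1$, and $g^2$ fixes a critical vector of $\Lambda$ independent of $v_1$. This gives $\beta^2=1$. The invariance of $B(s,s,w_2)=2\kappa$ gives $\gamma^2\beta\eps=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:elements}]
The first assertion is Proposition \ref{p:induced} together with Lemma \ref{l:symp}. The list is complete by (F), (Y) and Lemmas \ref{l:tame}, \ref{l:jordan} and \ref{l:trace}. Types $\tv$ and $\tc$ occur in Example \ref{x:S5}. Family V-(3) occurs in Example \ref{x:32} below, and the remaining families occur in the group $\fA_7$ of Example \ref{x:7}.

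When $f$ is diagonal or a permutation matrix, the invariant forms are counted by monomials or by orbits of monomials. For type $\tv$, use \eqref{e:t}. For type $\tc$, write $J_3$ as a $3$-cycle on $x_1,x_2,x_3$. The forms not involving the $x_i$ give $5$ invariants, and $x_1x_2x_3$ gives one. The remaining monomials span a free $k[\gen f]$-module of rank $15$, so the total is $21$. The number of moduli is obtained by subtracting the dimension of the centralizer of $f$ in $\GL_6$. The fixed loci are computed in \S\ref{s:fixed}.
\end{proof}

\section{The maximal groups}\label{s:examples}

Example \ref{x:S5} realizes $\Z/3\times\fS_5$. We now construct the other seven cubics.

\begin{expl}\label{x:chain}
By Lemmas \ref{l:t} and \ref{l:forms}, the following two forms are smooth:
\begin{align*}
&x_0^3-x_0x_1^2+x_1y_0^2+y_0y_1^2+y_1y_2^2+y_2y_3^2,\\
&x_0^3-x_0x_1^2+x_1(y_0^2+y_1^2+y_2^2)+y_0y_1y_2+(y_1+y_2)y_3^2 .
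\end{align*}
The first is fixed by $t$ and by $\diag(1,\lambda^{16},\lambda^{-8},\lambda^4,\lambda^{-2},\lambda)$ for $\lambda^{32}=1$. These generate $\Z/3\rtimes\Z/32$. The second is fixed by $t$, by $y_1\leftrightarrow y_2$, and by $\diag(1,1,1,-1,-1,\sqrt{-1})$. These generate $\Z/12\times\Z/2$.
\end{expl}

\begin{expl}\label{x:S3}
With $e=x_1+x_2+x_3$, the form $x_1x_2x_3+e^3+eu_1^2+u_1u_2^2+u_2u_3^2$ is fixed by $\fS_3\times\Z/8$. At a critical point we have $u_2=u_3=eu_1=0$ and $x_1x_2=x_2x_3=x_3x_1=-u_1^2$. The value of the form there is $e^3\ne0$ if $u_1=0$, and $x_1^3\ne0$ otherwise. So it is smooth.
\end{expl}

\begin{expl}\label{x:32}
Consider the two forms
\begin{align*}
&x_0^3+x_0x_1^2+x_0(y_1^2+y_2^2)+x_1(y_1^2-y_2^2)+y_1w_1^2+y_2w_2^2,\\
&x_0^3+x_0x_1^2+x_0y_1y_2+x_1(y_1^2+y_2^2)+y_1w_1^2+y_2w_2^2 .
\end{align*}
Solving the derivative equations shows that in both cases $w_1=w_2=0$ at every critical point. Apart from $(1,0,0,0)$, the coordinates $(x_0,x_1,y_1,y_2)$ of the critical points are as follows. For the first form they are $(1,-1,\pm\sqrt{-1},0)$ and $(1,1,0,\pm\sqrt{-1})$. For the second they are $(1,\eta,y,\eta y)$ with $\eta=\pm1$ and $y^2=-\eta$. The forms take the value $-1$ at these points, so they are smooth.

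Let monomial matrices act on $(w_1,w_2)$, and let $y_i$ transform like $w_i^{-2}$ and $x_1$ by a suitable sign. Then the first form is fixed by $\Z/4\wr\Z/2$. The second is fixed by the group $\Z/4\circ D_{16}$ generated by $\diag(\zeta,\zeta^{-1})$, $\diag(1,-1)$ and $w_1\leftrightarrow w_2$, where $\zeta$ has order $8$. In this group, $\diag(\zeta,\zeta^3)$ and $w_1\leftrightarrow w_2$ have determinant $1$ on $V$, and they generate $SD_{16}$.
\end{expl}

\begin{expl}\label{x:7}
\emph{The form $T_{\alpha,\alpha}$ of Lemma \ref{l:tame} is smooth for $\alpha\ne0,1$.} At a singular point, put $m_i=x_i^2x_{i+1}$, $u=x_0x_2x_4$ and $v=x_1x_3x_5$. The equations $x_i\,\partial T/\partial x_i=0$ say that $m_i-m_{i-1}$ is $\alpha u$ for $i$ even and $\alpha v$ for $i$ odd. Hence $\sum m_i=0$, and $T=0$ gives $v=-u$. Then $m_0=m_2=m_4$ and $m_1=m_3=m_5=m_0-\alpha u$. Taking products gives $u^2v-uv^2=\alpha^3u^3$, that is, $u^3=\alpha^3u^3$. So $u=v=0$ and all $m_i$ vanish. If $x_i\ne0$, then $x_{i\pm1}=0$ and $\partial T/\partial x_{i+1}=x_i^2\neq0$, a contradiction.

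\emph{The group $\fS_7$.} On the hyperplane $\sum_{j\in\Z/7}t_j=0$, put $t_j=\sum_{i\in\Z/6}\zeta^{j(-2)^i}x_i$, with $\zeta$ of order $7$. In characteristic $0$, the third elementary symmetric function equals $\frac13\sum t_j^3=7\,T_{2,2}$ there. Reducing modulo $3$, the cubic in Theorem \ref{t:groups}(iii) is $T_{-1,-1}$. It is therefore smooth. The group $\fS_7$ acts on it, and $\fA_7$ acts symplectically.

\emph{The group $\PSL_2(7)$.} Klein's three-dimensional representation of $\PSL_2(7)$ is defined over $\Z[\zeta,1/7]$. It fixes the sextic $z_1z_2^5+z_2z_3^5+z_3z_1^5-5z_1^2z_2^2z_3^2$ (see \cite[\S1]{El}). On the space of symmetric tensors $(s_{ij})$, put
\begin{align*}
P_1&=s_{12}s_{22}^2+s_{23}s_{33}^2+s_{31}s_{11}^2,& P_3&=s_{11}s_{22}s_{33},\\
P_2&=s_{11}s_{23}^2+s_{22}s_{31}^2+s_{33}s_{12}^2,& P_4&=s_{12}s_{23}s_{31}.
\end{align*}
The determinant $P_3+2P_4-P_2$ is invariant. So is the polarization $P_1-\frac13(2P_2+P_3+8P_4)$ of the sextic, and hence so is $P_1-P_2-2P_4$. Reducing modulo $3$ gives the invariant forms
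\[P_1-(1+\theta)P_2+\theta P_3+2(\theta-1)P_4\qquad(\theta\in k).\]
For $\theta\neq-1$, rescaling the diagonal and the off-diagonal entries turns this into $T_{\alpha,\beta}$, with
\[\alpha=-\theta(1+\theta),\qquad\beta=2(\theta-1)/(1+\theta)^2 .\]
If $\theta^2=\theta+1$, then $\alpha=\beta=-\theta^3$ has order $8$. The resulting cubic $X_\theta$ is smooth, and $\Aut(X_\theta)$ contains both $\PSL_2(7)$ and $\Z/7\rtimes\Z/6$. We show at the end of \S\ref{s:groups} that $\Aut(X_\theta)=\PGL_2(7)$.
\end{expl}

\section{Classification of groups}\label{s:groups}

We start with three restrictions on subgroups of $G$.

\begin{lemma}\label{l:two}
Every $2$-subgroup of $G$ embeds in $D_8\times\Z/2$, $\Z/32$, $\Z/4\wr\Z/2$ or $\Z/4\circ D_{16}$.
\end{lemma}
\begin{proof}
The two groups of Example \ref{x:32} lift to characteristic $0$. They have order $32$, are not cyclic, and are not isomorphic, since only the first is generated by two elements. So together with $\Z/32$ they are the three Sylow subgroups of order $32$ in (Y). It remains to note that $\Z/4\circ D_{16}$ contains $\Z/8\times\Z/2$, $D_{16}$ and $SD_{16}$.
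\end{proof}

\begin{lemma}\label{l:SL}
$G$ has no subgroup $\SL_2(3)=Q_8\rtimes\Z/3$.
\end{lemma}
\begin{proof}
Suppose it has. Let $V=V_+\oplus V_-$ be the eigenspace decomposition for the central involution. The space $V_-$ is a sum of two-dimensional representations of $Q_8$, so $\dim V_-=2$ by \eqref{e:mult}. The quadratic map $dT\colon V_-\to V_+^\vee$ is non-zero, and $\Sym^2V_-$ is the sum of the three non-trivial characters of $Q_8$. So one of these characters occurs in $V_+$, and by conjugation all three do.

An element $f$ of order $3$ therefore acts as $J_3\oplus J_1$ on $V_+$ and as $J_2$ on $V_-$. It has type $\tc$, and the central involution has $(\eps,\beta,\gamma)=(1,-1,1)$. This contradicts Lemma \ref{l:c}.
\end{proof}

\begin{lemma}\label{l:nine}
Suppose that $G$ contains no transvection. Then every subgroup $P$ of order $9$ is as in Lemma \ref{l:a}(i), and $N_G(P)$ lies in the group $\fS_3\wr\Z/2\subset\fS_6$ of permutations of the coordinates $x_i,y_i$. Moreover $|G|$ divides $2^5\cdot3^2\cdot5\cdot7=10080$.
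\end{lemma}
\begin{proof}
By Lemma \ref{l:trace}, $P\simeq(\Z/3)^2$. Suppose that $P$ has no element of type $\ta$. If all its non-trivial elements had type $\tb$, it would act freely on the critical points, which is impossible as $9\nmid21$. So it contains an element of type $\tc$. Then $P$ fixes the one or two critical points fixed by that element, and hence contains no element of type $\tb$. The space of $P$-invariants in primitive cohomology now has dimension $(22-8\cdot2)/9$, which is absurd.

So Lemma \ref{l:a}(i) applies. The normalizer of $P$ permutes the two subgroups of type $\ta$, and hence the coordinates attached to them.

In a subgroup of order $27$, the stabilizer of a critical point would contain no element of type $\tb$, and so would have order at most $3$. This again gives $9\mid21$. The other primes are controlled by (Y) and Lemma \ref{l:tame}(i).
\end{proof}

We now show, case by case, that $G$ and $G_s$ embed in groups from the lists of Theorem \ref{t:groups}. Whenever $G\subset\fS_7$ with $\det$ equal to the sign character, both assertions follow.

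\medskip
\noindent\textbf{Case I.} \emph{$G$ contains a transvection $t$.}

Use the form \eqref{e:t}. Every $g\in G$ fixes $z$ and the polar quadric $-x_1^2$. So it multiplies $x_1$ by a sign $\eps$, and $gtg^{-1}=t^\eps$. It induces a map $h$ on $U=(x_1=0)/kz$, and $\det g=\eps\det h$.

Comparing the terms of degree $0$ and $1$ in $x_1$ gives $c\circ h\equiv c$ and $(\eps q+\partial_vc)\circ h=q$, where $g$ acts on $y$ by $y\mapsto hy+x_1v$. In particular,
\begin{equation}\label{e:q}
\eps\,q(hy)=q(y)\ne0\quad\text{for every critical vector $y$ of $c$.}
\end{equation}
If $h=1$, then $\eps=1$ by \eqref{e:q} and $v=0$ by Lemma \ref{l:crit}(i), and it follows that $g\in\gen t$. So $\bar G=G/\gen t$ acts faithfully on $U$. We go through the four cases of Lemma \ref{l:forms} for $c$.

\emph{Subcase $(1)$.} Here $\bar G\subset\fS_5$, and $\det h$ is the sign character. The product of \eqref{e:q} over the five vectors $z_i$ gives $\eps^5=1$, so $\eps=1$. A Sylow $3$-subgroup of $G$ has order at most $9$ and exponent $3$. By Gasch\"utz's theorem the extension splits. Hence $G\subset\Z/3\times\fS_5$ and $G_s\subset\Z/3\times\fA_5$.

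\emph{Subcase $(2)$.} At the first critical point, \eqref{e:q} gives $\eps\lambda^8=1$. The product over the other two gives $\lambda^8=1$. So $\eps=1$. If $h$ does not exchange $y_1$ and $y_2$, then even $\lambda^4=1$. Thus $\bar G$ is a proper subgroup of $\Z/8\times\Z/2$. Hence $G$ embeds in $\Z/12\times\Z/2$ or in $\Z/24\subset\fS_3\times\Z/8$. As $\det h$ is $\lambda$ times the sign of the exchange, $G_s\subset\Z/6$.

\emph{Subcases $(3)$ and $(4)$.} In (3), equation \eqref{e:q} gives $\eps\lambda^{-10}=\eps\lambda^8=1$. So $\lambda^{18}=1$, whence $\lambda=\pm1$ and $\eps=1$. In (4) it gives $\eps=\lambda^{16}$, so $\lambda^{32}=1$ and $\det g=\lambda^{11}$. In both cases $G=P\rtimes R$, with $P$ a $3$-group and $R$ a cyclic $2$-group. If $P=\gen t$, then $G\subset\Z/6$ in (3), while $G\subset\Z/3\rtimes\Z/32$ and $G_s=\Z/3$ in (4).

Suppose that $P\neq\gen t$, and choose a subgroup $P'\ni t$ of order $9$. Since $G$ fixes $z$, it has no element of type $\tb$. By Lemma \ref{l:trace}, $P'$ has exactly one subgroup $\gen f$ of type $\ta$. By Lemma \ref{l:a}(i), all elements of order $3$ in the corresponding group $H$ are transvections. So $P'$ is a Sylow subgroup of $N_G(\gen f)$. As $N_P(P')$ normalizes $\gen f$, we get $N_P(P')=P'$, and hence $P=P'$.

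Thus $\gen f$ is normal in $G$, and $G=\fS_3\times H$. Since $R$ is cyclic, $H$ has odd order. So $G\simeq\fS_3\times\Z/3\subset\Z/3\times\fS_5$ and $G_s\simeq(\Z/3)^2\subset\Z/3\times\fA_5$.

\medskip
In the remaining cases $G$ contains no transvection.

\medskip
\noindent\textbf{Case II.} \emph{$G$ has a non-trivial normal $p$-subgroup with $p$ odd.}

For $p=5$ or $7$, Lemma \ref{l:tame} gives $G\subset\fS_7$ with $\det$ the sign character. Lemma \ref{l:nine} gives the same conclusion if $G$ has a normal subgroup of order $9$. So assume that the largest normal $3$-subgroup is $\gen f\simeq\Z/3$.

Suppose that $f$ has type $\ta$. By Lemma \ref{l:a}(ii), either $G\subset\fS_3\times\fS_4\subset\fS_7$ with $\det$ the sign character, or $G\subset\fS_3\times\Z/8$ and $G_s$ embeds in $\fS_3$.

Suppose that $f$ has type $\tb$ or $\tc$. By Lemmas \ref{l:b} and \ref{l:c}, $(\eps,\det)$ embeds $G/\gen f$ in $\Z/2\times\Z/4$. Hence $G\subset\fS_3\times\Z/4$ and $G_s\subset\fS_3$.

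\medskip
From now on the Fitting subgroup $R$ of $G$ is a $2$-group. Either $G$ has a component, that is, a subnormal quasisimple subgroup, or $R$ contains its centralizer \cite[\S31]{As}.

\medskip
\noindent\textbf{Case III.} \emph{$G$ has a component $M$.}

The non-abelian simple groups of order dividing $10080$ are $\fA_5$, $\fA_6$, $\fA_7$, $\PSL_2(7)$ and $\PSL_2(8)$. The last has elements of order $9$, and the double covers of the other four contain $\SL_2(3)$. The centre of $M$ lies in $R$. So by Lemma \ref{l:SL}, $M$ is one of the first four simple groups.

It contains an element $f$ of order $5$ or $7$, whose centralizer in $G$ is abelian by Lemma \ref{l:tame}. So $M$ is the only component, and it is normal. Clearly $M\subset G_s$. By the Frattini argument, $G=M\cdot N_G(\gen f)$. Let $Z$ be the centralizer of $M$.

If $7$ divides $|M|$, take $f$ of order $7$. Then $Z=1$, so $G\subset\Aut(M)$, which is $\fS_7$ or $\PGL_2(7)$. The symplectic part of $N_G(\gen f)$ has order at most $21$, so it lies in $M$. Hence $G_s=M\subset\fA_7$.

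If $M=\fA_6$, let $P\subset M$ have order $9$. Then $N_G(P)$ contains $N_M(P)$, of order $36$, and it contains a reflection by Lemma \ref{l:a}. By Lemma \ref{l:nine} it equals $\fS_3\wr\Z/2$. So $P$ is self-centralizing, $Z=1$, and $[G:M]=2$. Among the three subgroups of index $2$ in $\Aut(\fA_6)$, only $\fS_6$ has $N(P)/P\simeq D_8$. Thus $G=\fS_6$ and $G_s=\fA_6$.

If $M=\fA_5$, then by Lemma \ref{l:tame}(iii), $Z$ is trivial or is generated by a reflection. In both cases $G_s$ embeds in $\Aut(M)=\fS_5\subset\fA_7$. If $Z=1$, then $G\subset\fS_5$. Otherwise $G$ acts on the $(-1)$-eigenline of the reflection by a character. This character is trivial on $M$, and takes the values $\pm1$ on $N_G(\gen f)$ by Lemma \ref{l:tame}(iii). It therefore splits off $Z$, and $G\subset\fS_5\times\Z/2\subset\fS_7$.

\medskip
\noindent\textbf{Case IV.} \emph{$R$ contains its centralizer.}

If $G=R$, we conclude by Lemmas \ref{l:two} and \ref{l:tame}(iv), since $D_8\times\Z/2\subset\fS_7$.

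Otherwise put $K=R\cap G_s$. Every subgroup of odd order acts faithfully on $R$ and trivially on $R/K$, hence faithfully on $K$. Among the subgroups of $SD_{16}$, only $(\Z/2)^2$ and $Q_8$ have non-trivial automorphisms of odd order. By Lemma \ref{l:SL}, $K\simeq(\Z/2)^2$, and $G$ contains an element $f$ of order $3$ acting non-trivially on $K$.

The centralizer of $K$ is a normal $2$-subgroup, so it equals $R$, and $G/R\subset\fS_3$. The subgroup $K\gen f\simeq\fA_4$ has index at most $2$ in $G_s$, so it is normal in $G$. By the Frattini argument $G=K\rtimes N_G(\gen f)$. In particular $G_s\subset\fS_4$.

We claim that $\det(G)\subset\{\pm1\}$. If not, some $2$-element $g\in N_G(\gen f)$ has a determinant of order $4$. By Lemma \ref{l:b}, $f$ has type $\ta$ or $\tc$. So $\Delta^2V$ is a line on which $T\neq0$, and $g$ fixes it pointwise.

Each involution in $K$ has $m(-1)=2$. Hence
\[V=V^K\oplus\gen{p_1,p_2,p_3},\]
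where the $p_i$ afford the three non-trivial characters of $K$ and are permuted cyclically by $f$. The line $\Delta^2V$ is spanned by $p_1+p_2+p_3$. So $g$ permutes the $p_i$, and we may assume that it fixes them all or exchanges $p_1$ and $p_2$. On $V^K$ it preserves a smooth ternary cubic and has a determinant of order $4$. By \eqref{e:mult}, its eigenvalues there are $1$, $-1$ and a square root of $-1$.

Let $g'\in K$ act on $p_1,p_2,p_3$ by $1,-1,-1$. The $2$-element $gg'$ has $(m(1),m(-1))=(2,3)$ in the first case and $(1,2)$ in the second. Both contradict \eqref{e:mult}, which proves the claim.

If $R=K$, then $G\subset\fS_4$. Otherwise $R=K\times\gen d$, where $d$ generates the centre of $R\gen f$ and $\det d=-1$. Then $d$ is central in $G$, and $G=G_s\times\gen d\subset\fS_4\times\Z/2\subset\fS_7$.

\begin{proof}[End of the proof of Theorem \ref{t:groups}]
The four cases prove the necessity in (i) and (ii), and the bound in (iii).

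Suppose that $|G|=5040$. Then $G=\fS_7$, and $V$ is irreducible, because it is already irreducible under $\Z/7\rtimes\Z/6$. In characteristic $3$, the only irreducible representations of $\fS_7$ of dimension $6$ are the hyperplane $\sum t_i=0$ and its twist by the sign \cite{Ja}. The twist is excluded by \eqref{e:mult}. The hyperplane is a direct summand of the permutation module, so its invariant cubics are restrictions of symmetric polynomials. They are thus multiples of the third elementary symmetric function. This proves (iii).

It remains to identify the group of the cubic $X_\theta$ of Example \ref{x:7}. This group contains $\PSL_2(7)$, so it falls under Case III. It also contains $\Z/7\rtimes\Z/6$, so it is $\fS_7$ or $\PGL_2(7)$. In the first case $X_\theta$ would be isomorphic to $(T_{-1,-1}=0)$. This contradicts Lemma \ref{l:tame}(ii), since $-\theta^3\ne-1$. Hence $\Aut(X_\theta)=\PGL_2(7)$. With the other examples, this proves the sufficiency in (i) and (ii).
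\end{proof}

\begin{rmk}\label{r:final}
The three complex symplectic families of order $3$ in \cite{Fu} have as fixed loci in $X$ a cubic surface, two elliptic curves, and nine points. Their traces on primitive cohomology are therefore $4$, $-5$ and $4$. By Lemma \ref{l:trace}, types $\tv$ and $\tc$ cannot lift to symplectic automorphisms in characteristic $0$. Also, by (Y) and the proof of Lemma \ref{l:two}, the only group with an element of order $32$ that acts on a smooth complex cubic fourfold is $\Z/32$. So $\Z/3\rtimes\Z/32$ does not occur over $\C$.
\end{rmk}

\section{Fixed loci}\label{s:fixed}

For an automorphism of order prime to $3$, the fixed scheme in the lifted family of Fano varieties is smooth and projective over the Witt ring. So the fixed locus is a smooth specialization of the complex one.

We describe, as sets, the fixed loci of an element $f$ of order $3$. An $f$-stable line of $X$ either lies in $\P(V^f)$, or is spanned by $v$ and $\Delta v$, where $[\Delta v]$ is a point of $X\cap\P(V^f\cap\Delta V)$.

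For \textbf{Family IV-$\tv$}, we have $V^f\cap\Delta V=kz$, and $[z]\notin X$. So the stable lines are the lines of the threefold $x_0^3+c(y)=0$. Projection from $z$ identifies them with the lines of $\P(U)$ along which $c$ is a cube. These form the zero set of a section of the ample rank two bundle $S^\vee(1)$ on $\Gr(2,U)$. As in Step 1 of Proposition \ref{p:induced}, this section vanishes on no divisor. The fixed locus is therefore a surface.

For \textbf{Family IV-$\ta$}, we have $V^f\cap\Delta V=kp$, and $[p]\notin X$. So the stable lines are the lines of the surface $x^3+C_0(u)=0$ in $\P(V^f)$. They correspond to the lines of $\P^2$ along which $C_0$ is a cube. For a general member $C_0\equiv u_1u_2u_3$, and these are the three lines $u_i=0$.

In the other two families, $T$ is a non-zero cube on the plane $V^f\cap\Delta V$. So it has a single zero $[y]$ there. On $\Pi=\Delta^{-1}(ky)$ the map $f$ is a transvection with centre $y$. As $T(y)=0$, the ring of invariants in the proof of Lemma \ref{l:t} shows that $T|_\Pi$ descends to a cubic form on $\Pi/ky$. Its zeros give stable lines through $[y]$, among them all stable lines not in $\P(V^f)$.

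For \textbf{Family IV-$\tb$}, the line $\P(V^f)$ is not contained in $X$. Write $y=\Delta^2u$, and choose $w\in V^f$ with $x(w)=1$, in the notation of \eqref{e:phi}. Then
\[T(aw+b\Delta u)=a^3+\tfrac12B(w,\Delta u,\Delta u)\,ab^2+T(\Delta u)\,b^3 .\]
By invariance $B(w,\Delta u,\Delta u)=-B(w,y,u)$. By \eqref{e:phi}, this is a non-zero multiple of $m(y)\neq0$. So the binary cubic has three distinct roots, and there are exactly three fixed points.

For \textbf{Family IV-$\tc$}, the form $T|_{V^f}$ is a non-zero cube. So $\P(V^f)$ contains exactly one line of $X$, and this line passes through $[y]$. The fixed locus is thus the cubic curve defined by $T$ in the plane $\P(\Pi/ky)$.

\end{document}
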